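\documentclass[12pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innermain}{Theorem}
\newenvironment{mainthm}[1]{\renewcommand\theinnermain{#1}\innermain}{\endinnermain}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbA}{\mathbb A}\newcommand{\bbP}{\mathbb P}\newcommand{\bbV}{\mathbb V}
\newcommand{\bbS}{\mathbb S}\newcommand{\bbE}{\mathbb E}\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}\newcommand{\bbF}{\mathbb F}\newcommand{\bbC}{\mathbb C}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cI}{\mathcal I}\newcommand{\cN}{\mathcal N}
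\newcommand{\cO}{\mathcal O}\newcommand{\fm}{\mathfrak m}\newcommand{\fp}{\mathfrak p}
\newcommand{\Dsg}{D_{\mathrm{sg}}}\newcommand{\per}{[\beta^{\pm1}]}
\DeclareMathOperator{\Perf}{Perf}\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\map}{map}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\title{The negative K-theory of even periodic ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the analogue of Weibel's $K$-dimension conjecture for even periodic
noetherian ring spectra is false, even when $\pi_0$ is a finite ring. For a complete
intersection $A$ of dimension $d$ and codimension $c$, we express the $K$-theory of
$A\per$ in terms of the Nil groups of an ordinary scheme. We deduce that it vanishes
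below degree $\min(-d,\,3-d-2c)$, and that for $c\geq2$ this is optimal. We also find
an even periodic ring, with $\pi_0$ a normal noetherian domain of dimension $2$,
whose $K$-theory is not bounded below.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ be a commutative noetherian ring of Krull dimension $d$. Weibel's
$K$-dimension conjecture \cite[Question 2.9]{Wei} predicts that $K_{-i}(A)=0$ for
$i>d$. It was proved for varieties in characteristic $0$ by Corti\~nas, Haesemeyer,
Schlichting and Weibel \cite{CHSW}, and in general by Kerz, Strunk and Tamme
\cite{KST}. Kelly \cite{Kel} has shown that the noetherian hypothesis is needed. The
theorem extends at once to connective ring spectra, because their nonpositive
$K$-groups are those of $\pi_0$ \cite[Theorem 9.53]{BGT}.

In this paper we consider the simplest nonconnective rings. An $\bbE_\infty$-ring is
\emph{even periodic} if its odd homotopy groups vanish and it has a unit in degree $2$.
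Complex $K$-theory and the Lubin--Tate spectra are examples.

\begin{question}\label{q:weibel}
Let $R$ be even periodic, with $\pi_0R$ noetherian of Krull dimension $d$. Does
$K_{-i}(R)$ vanish for $i>d$? If not, is $K(R)$ at least bounded below?
\end{question}

Antieau, Gepner and Heller \cite[Section 4.2]{AGH} showed that all negative
$K$-groups of $R$ vanish when $\pi_0R$ is regular. Their proof extends the
localization sequences of Blumberg--Mandell \cite{BM} and Barwick--Lawson
\cite{BaL}, and it uses regularity to apply devissage to the modules killed by a
power of the periodicity class. For singular $\pi_0R$ these modules contribute a Nil
term, as in the decomposition of Kirstein and Kremer \cite{KK}. We know of no earlier
result on the negative homotopy groups of this term, even for Artinian $\pi_0R$.

We answer both parts of Question~\ref{q:weibel} in the negative. We also find the
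correct bound for the periodic ring attached to a complete intersection.

\begin{definition}
For a commutative ring $A$, let $A[\beta]$ and $A\per$ be the $\bbE_\infty$-rings
given by the commutative dg algebras of those names, with $|\beta|=2$ and zero
differential. For a line bundle $L$ on a scheme $Y$, let
$\bbV(L)=\Spec_Y\Sym L$, and let $NK(Y;L)$ be the cofibre of
$K(Y)\to K(\bbV(L))$. We write $NK(Y)$ for Bass's Nil spectrum $NK(Y;\cO_Y)$.
\end{definition}

Modules over $A\per$ are $2$-periodic complexes of $A$-modules. Our first result
computes the $K$-theory of the perfect ones using only schemes and connective rings.

\begin{mainthm}{A}
Let $Q$ be a regular noetherian ring of finite Krull dimension, let $f_1,\dots,f_c$
be a regular sequence in $Q$, and let $A=Q/(f_1,\dots,f_c)$. Let
$Y\subset\bbP^{c-1}_Q$ be the hypersurface $t_1f_1+\dots+t_cf_c=0$. Then
\[
K(A\per)\simeq K(A[\beta])\oplus\Sigma K(A)\oplus NK(Y;\cO(-1)).
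\]
\end{mainthm}

The nonpositive homotopy groups of the first summand are those of $K(A)$. When $c=1$
we have $Y=\Spec A$, so the last summand is $NK(A)$.

The proof, in Sections~\ref{sec:nil} and~\ref{sec:sing}, goes as follows. The unknown
part of $K(A\per)$ is a Nil term of $\Perf(A)$, twisted by the functor $\Sigma^2$.
The devissage theorem of Burklund and Levy \cite{BuL} shows that the corresponding
term for $D^b(A)$ vanishes. So up to a shift we may replace $\Perf(A)$ by the
singularity category of $A$, which Orlov \cite{Orl} identified with the singularity
category of $Y$. There $\Sigma^2$ is the same functor as tensoring with $\cO(1)$. A
second use of devissage brings us back to $\Perf(Y)$, with the homological twist
replaced by a line bundle.

The dimension of $Y$ can exceed that of $A$ by $2c-2$, and this governs the negative
$K$-groups. We say that a noetherian ring is \emph{lci of codimension $\leq c$} if
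each of its completed local rings is the quotient of a regular local ring by a
regular sequence of length at most $c$.

\begin{mainthm}{B}
Let $A$ be a noetherian ring of Krull dimension $d$ which is lci of codimension
$\leq c$. Then $K_{-i}(A\per)=0$ for $i>\max(d,\,d+2c-3)$.
\end{mainthm}

Thus Weibel's bound does hold for hypersurface singularities. The next theorem shows
that it fails in every higher codimension, by the largest amount that Theorem~B allows.

\begin{mainthm}{C}
Let $k$ be a field, let $1\leq c\leq e$, and let $f_1,\dots,f_c\in k[x_1,\dots,x_e]$
be forms of the same degree $r>e$. Suppose that their Jacobian matrix has rank $c$ at
every nonzero common zero over $\bar k$. Put $A=k[x_1,\dots,x_e]/(f_1,\dots,f_c)$ and
$d=e-c$. Then $K_{3-d-2c}(A\per)$ surjects onto an infinite dimensional $k$-vector
space.
\end{mainthm}

Over an infinite field, such forms exist for all $d$ and $c$ by Bertini's theorem.
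For $d=0$ we can take $f_i=x_i^r$ over any field. For instance,
\[
K_{-1}\bigl(k[x,y]/(x^3,y^3)\per\bigr)\neq0 .
\]
If $G=(\bbZ/p^a)^c$ with $p^a>c$, then every homotopy group of $\bbF_p[G]\per$ is
finite, while its $K$-group in degree $3-2c$ is infinite. The classes in Theorem~C are
constructed in Section~\ref{sec:schemes}, from nilpotent functions on a blow-up of $Y$.

In Section~\ref{sec:examples} we settle the second part of
Question~\ref{q:weibel}, and lift the Artinian examples to complex $K$-theory.

\begin{mainthm}{D}\leavevmode
\begin{enumerate}
\item There is a normal noetherian domain $A$ of dimension $2$ such that
$K_{1-2c}(A\per)\neq0$ for all $c\geq1$.
\item Let $c\geq2$, and let $R=KU[x_1,\dots,x_c]/(x_1^{c+1},\dots,x_c^{c+1})$ be the
pointed monoid algebra. Then $R$ is an even periodic $\bbE_\infty$-ring, finite free
over $KU$, with $\dim\pi_0R=1$, and $K_{3-2c}(R)$ has infinite rank.
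\end{enumerate}
\end{mainthm}

In characteristic $0$, Theorem~B extends to every even periodic algebra whose $\pi_0$
is lci of finite type (Corollary~\ref{cor:rational}). We do not prove a vanishing
theorem for other even periodic rings, or for singularities that are not lci. These
cases are left as questions at the end of the paper.

\subsection*{Conventions}
\begin{itemize}
\item Categories are $\infty$-categories. Small stable categories, including Verdier
quotients, are idempotent completed.
\item $K$ is nonconnective $K$-theory. A spectrum is $n$-connective if its homotopy
groups vanish below degree $n$.
\item $\Map$ denotes a mapping space and $\map$ a mapping spectrum.
\item For a noetherian scheme $Y$, $D^b(Y)$ is the bounded derived category of
coherent sheaves, and $\Dsg(Y)=D^b(Y)/\Perf(Y)$. Functors between such categories
are derived.
\item $\bbS[\beta]$ is the free $\bbE_1$-ring on a class of degree $2$. As an
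$\bbE_1$-ring, $A[\beta]=A\otimes\bbS[\beta]$.
\end{itemize}

\section{Nil categories and devissage}\label{sec:nil}

This section sets up twisted Nil terms. Much of it can be found in greater generality
in \cite{KK}, but the cases we need have short proofs, which we give.

\begin{definition}
Let $T$ be an autoequivalence of a small stable category $\cC$. Let $\End(\cC;T)$ be
the category of pairs $(x,f\colon Tx\to x)$ with $x\in\cC$, formed as a lax equalizer.
Let $\Nil(\cC;T)$ be the thick subcategory generated by the objects $(x,0)$. The
functor $x\mapsto(x,0)$ is a section of the forgetful functor, and we define
$\cN(\cC;T)$ by the resulting splitting
\[
K(\Nil(\cC;T))\simeq K(\cC)\oplus\Sigma^{-1}\cN(\cC;T).
\]
\end{definition}

This depends only on $\cC$ and the equivalence class of the functor $T$. The formula
for maps in a lax equalizer gives, naturally in $x$ and $y$,
\begin{equation}\label{eq:maps}
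\map((x,0),(y,0))\simeq\map(x,y)\oplus\Sigma^{-1}\map(Tx,y).
\end{equation}

\begin{lemma}\label{lem:exact}
Let $\cB\subset\cC$ be a thick subcategory with $T\cB=\cB$, and put $\cD=\cC/\cB$.
There is a cofibre sequence $\cN(\cB;T)\to\cN(\cC;T)\to\cN(\cD;T)$.
\end{lemma}

\begin{proof}
It is enough to show that $\Nil(\cB;T)\to\Nil(\cC;T)\to\Nil(\cD;T)$ is a localization
sequence. The first functor is fully faithful, and the image of the second generates.
It remains to compare maps between the generators $(x,0)$ in the quotient with those
in $\Nil(\cD;T)$.

Fix $y\in\cC$ and let $b\to y$ range over the filtered category $\cB_{/y}$. Then
$\colim_b\map(x,y/b)\simeq\map_{\cD}(x,y)$. In $\Ind\Nil(\cC;T)$ we have a cofibre
sequence
\[
\colim_b\,(b,0)\to(y,0)\to\colim_b\,(y/b,0),
\]
whose first term lies in $\Ind\Nil(\cB;T)$. By \eqref{eq:maps}, the spectrum of maps
from $(x,0)$ to the last term is
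\[
\map_{\cD}(x,y)\oplus\Sigma^{-1}\map_{\cD}(Tx,y).
\]
This vanishes for $x\in\cB$, so the last term is the localization of $(y,0)$ away from
$\Nil(\cB;T)$. The displayed spectrum therefore computes maps in the quotient. By
\eqref{eq:maps} it also computes maps in $\Nil(\cD;T)$.
\end{proof}

We use devissage in the following form. The passage to nonconnective $K$-theory in it
relies on \cite{AGH}.

\begin{theorem}[Burklund--Levy {\cite[Theorem 1.3 and Section 3.3]{BuL}}]
\label{thm:devissage}
Let $F\colon\cC\to\cD$ be an exact functor of small stable categories, where $\cC$ has
a bounded $t$-structure with noetherian heart. If the image of $F$ generates $\cD$ and
$F$ is fully faithful on the heart, then $K(F)$ is an equivalence.
\end{theorem}

\begin{lemma}[cf.\ {\cite[Corollary C]{KK}}]\label{lem:regular}
If $\cC$ has a bounded $t$-structure with noetherian heart and $T$ preserves
connective objects, then $\cN(\cC;T)=0$.
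\end{lemma}

\begin{proof}
For $x,y$ in the heart, $\map(Tx,y)$ has no positive homotopy groups. So the second
summand of \eqref{eq:maps} does not contribute to the mapping space, and
$x\mapsto(x,0)$ is fully faithful on the heart. Now apply
Theorem~\ref{thm:devissage}.
\end{proof}

Next we identify the Nil terms for the two twists that concern us.

\begin{lemma}\label{lem:bhs}
For any commutative ring $A$,
\[
K(A\per)\simeq K(A[\beta])\oplus\Sigma K(A)\oplus\cN(\Perf(A);\Sigma^2).
\]
\end{lemma}

\begin{proof}
As $\bbS[\beta]$ is free, an $A[\beta]$-module is an $A$-module $M$ with a map
$\Sigma^2M\to M$. This identifies $\Nil(\Perf(A);\Sigma^2)$ with the thick subcategory
generated by $A[\beta]/\beta$. Hence there is a localization sequence
\[
\Nil(\Perf(A);\Sigma^2)\to\Perf(A[\beta])\to\Perf(A\per).
\]
For $M$ in the first category we have a natural cofibre sequence of perfect modules
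\[
\Sigma^2A[\beta]\otimes_AM\to A[\beta]\otimes_AM\to M.
\]
Since $\Sigma^2$ induces the identity on $K$-theory, additivity shows that the first
functor of the localization sequence is null on $K$-theory.\footnote{The same
additivity argument is used in \cite[Section 6]{Lev}. The lemma also follows from
\cite[Theorems A and B]{KK}.} So $K(A\per)$ is the sum of $K(A[\beta])$ and
$\Sigma K(\Nil(\Perf(A);\Sigma^2))$.
\end{proof}

\begin{lemma}\label{lem:line}
For a line bundle $M$ on a noetherian scheme $Y$,
\[
\cN(\Perf(Y);M\otimes-)\simeq NK(Y;M^{-1}).
\]
\end{lemma}

\begin{proof}
Since $\Sym M$ is the tensor algebra on $M$, a quasicoherent complex on $\bbV(M)$ is a
complex $\cF$ on $Y$ with a map $M\otimes\cF\to\cF$. The pair $(\cF,0)$ is the
pushforward $s_*\cF$ along the zero section $s$. For perfect $\cF$, these pushforwards
generate the perfect complexes supported on $s$. So that category is
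$\Nil(\Perf(Y);M\otimes-)$.

Let $q\colon\bbP\to Y$ be the $\bbP^1$-bundle glued from $\bbV(M)$ and
$\bbV(M^{-1})$. The complement of $s$ in $\bbP$ is $\bbV(M^{-1})$, so localization
\cite{TT} gives a cofibre sequence
\[
K(\Nil(\Perf(Y);M\otimes-))\to K(\bbP)\to K(\bbV(M^{-1})).
\]
The complex $s_*\cF$ is the cofibre of $q^*\cF\otimes\cO(-s)\to q^*\cF$. The projective
bundle formula therefore shows that $(s_*,q^*)\colon K(Y)\oplus K(Y)\to K(\bbP)$ is an
equivalence. Taking the cofibre of the resulting map from the split sequence
$K(Y)\to K(Y)\oplus K(Y)\to K(Y)$, we obtain a cofibre sequence
\[
\Sigma^{-1}\cN(\Perf(Y);M\otimes-)\to0\to NK(Y;M^{-1}).\qedhere
\]
\end{proof}

\section{Singularity categories}\label{sec:sing}

The goal of this section is Proposition~\ref{prop:compare}, which exchanges the twist
$\Sigma^2$ for a line bundle. The first step is that both Nil terms depend only on the
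singularity category.

\begin{lemma}\label{lem:sing}
Let $Y$ be a noetherian scheme, and let $T$ be either $\Sigma^2$ or tensoring with a
line bundle. Then $\cN(\Dsg(Y);T)\simeq\Sigma\cN(\Perf(Y);T)$. If $Y$ is regular, both
sides vanish.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:regular}, $\cN(D^b(Y);T)=0$. Apply Lemma~\ref{lem:exact} to
$\Perf(Y)\subset D^b(Y)$. This inclusion is an equality when $Y$ is regular.
\end{proof}

The next lemma is the periodicity of Eisenbud \cite{Eis}, in the twisted form used in
\cite{BW}. We need it as an equivalence of functors of stable categories, and not only
on homotopy categories, so we include a proof.

\begin{lemma}\label{lem:period}
Let $j\colon Y\to P$ be an effective Cartier divisor in a regular noetherian scheme,
and let $M=\cO_P(Y)|_Y$. The endofunctors $\Sigma^2$ and $M\otimes-$ of $\Dsg(Y)$ are
equivalent.
\end{lemma}

\begin{proof}
Let $Y'=Y\times_PY$ be the derived fibre product, with projections $p_1,p_2$. The
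diagonal $\delta\colon Y\to Y'$ is the inclusion of the underlying classical scheme.
The only nonzero homotopy sheaves of $\cO_{Y'}$ are $\pi_0=\cO_Y$ and $\pi_1=M^{-1}$.
Its Postnikov filtration is therefore a cofibre sequence
\[
\Sigma\delta_*M^{-1}\to\cO_{Y'}\to\delta_*\cO_Y .
\]
Apply $p_{1*}(p_2^*\cF\otimes-)$. By base change and the projection formula, we get a
cofibre sequence
\[
\Sigma M^{-1}\otimes\cF\to j^*j_*\cF\to\cF,
\]
natural in $\cF\in D^b(Y)$. The middle term is perfect, because $P$ is regular. So the
boundary map $\cF\to\Sigma^2M^{-1}\otimes\cF$ descends to a natural equivalence on
$\Dsg(Y)$. Tensoring it with $M$ proves the lemma.
\end{proof}

For the rest of this section, $Q$, $A$ and $Y$ are as in Theorem~A, with $c\geq1$.
There is a projection $\pi\colon\bbP^{c-1}_A\to\Spec A$ and a closed immersion
$\iota\colon\bbP^{c-1}_A\to Y$. Orlov proved the following over a field, and Burke and
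Walker removed that assumption.

\begin{theorem}[{\cite[Theorem 2.1]{Orl}, \cite[Theorem 2.10]{BW}}]\label{thm:orlov}
The functor $\iota_*\pi^*$ induces an equivalence $\Dsg(A)\to\Dsg(Y)$.
\end{theorem}

The cited statements concern triangulated categories. This is enough, since
$\iota_*\pi^*$ is an exact functor of stable categories, and such a functor is an
equivalence if it is one on homotopy categories.

\begin{proposition}\label{prop:compare}
$\cN(\Perf(A);\Sigma^2)\simeq NK(Y;\cO(-1))$.
\end{proposition}

\begin{proof}
The scheme $Y$ is an effective Cartier divisor in $\bbP^{c-1}_Q$ with normal bundle
$\cO(1)$. We have
\begin{align*}
\Sigma\cN(\Perf(A);\Sigma^2)
&\simeq\cN(\Dsg(A);\Sigma^2)&&\text{by Lemma~\ref{lem:sing},}\\
&\simeq\cN(\Dsg(Y);\Sigma^2)&&\text{by Theorem~\ref{thm:orlov},}\\
&\simeq\cN(\Dsg(Y);\cO(1)\otimes-)&&\text{by Lemma~\ref{lem:period},}\\
&\simeq\Sigma\cN(\Perf(Y);\cO(1)\otimes-)&&\text{by Lemma~\ref{lem:sing},}\\
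&\simeq\Sigma NK(Y;\cO(-1))&&\text{by Lemma~\ref{lem:line}.}
\end{align*}
In the second line we also used that exact functors commute with $\Sigma^2$.
\end{proof}

\section{Nil groups of schemes}\label{sec:schemes}

We now bound $NK(Y;L)$ from below, and show that the bound is attained for the
hypersurfaces arising in Theorem~C. The bound comes from the following theorem.

\begin{theorem}[Kerz--Strunk--Tamme {\cite[Theorem B]{KST}}]\label{thm:kst}
If $X$ is a noetherian scheme of finite dimension $d$, then $K(X)$ is
$(-d)$-connective and $NK(X)$ is $(1-d)$-connective.
\end{theorem}

On a noetherian scheme $X$ of finite dimension, every Zariski sheaf of spectra $F$ has
a convergent descent spectral sequence
\begin{equation}\label{eq:descent}
H^s(X;\pi_tF)\Longrightarrow\pi_{t-s}F(X),
\end{equation}
concentrated in $0\leq s\leq\dim X$. We recall an argument of Kerz and Strunk
\cite{KS}.

\begin{lemma}\label{lem:stalks}
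Suppose that each stalk $F_x$ is $(-n-\dim\cO_{X,x})$-connective. Then $F(X)$ is
$(-n-\dim X)$-connective.
\end{lemma}

\begin{proof}
If $(\pi_tF)_x\neq0$, then $\dim\cO_{X,x}\geq-n-t$, so the closure of $x$ has dimension
at most $b=\dim X+n+t$. The support of a local section of $\pi_tF$ has finitely many
generic points, so its closure also has dimension at most $b$. Thus $\pi_tF$ is a
filtered union of subsheaves supported on closed subsets of dimension at most $b$.
Cohomology on $X$ commutes with filtered colimits, so $H^s(X;\pi_tF)=0$ for $s>b$.
In other words, the terms of \eqref{eq:descent} vanish when $t-s<-n-\dim X$.
\end{proof}

\begin{corollary}\label{cor:nkbound}
If $L$ is a line bundle on a noetherian scheme $Y$ of finite dimension, then $NK(Y;L)$
is $(1-\dim Y)$-connective.
\end{corollary}

\begin{proof}
The functor $U\mapsto NK(U;L)$ is a Zariski sheaf with stalks $NK(\cO_{Y,y})$
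\cite{TT}. Apply Theorem~\ref{thm:kst} and Lemma~\ref{lem:stalks} with $n=-1$.
\end{proof}

To produce classes in the lowest possible degree, we pass to a blow-up on which they
come from units. In characteristic $0$, the relation between Nil groups and the
coherent cohomology of resolutions is studied in \cite{CHWW}. The argument below works
in any characteristic.

\begin{proposition}\label{prop:lowest}
In the situation of Theorem~C, let $Y\subset\bbP^{c-1}_k\times\bbA^e_k$ be the
hypersurface $\sum t_if_i=0$, which has dimension $m=e+c-2$. There is a surjection
\[
NK_{1-m}(Y;\cO(-1))\longrightarrow
\bigoplus_{j\geq1}H^m\bigl(\bbP^{c-1}_k\times\bbP^{e-1}_k;\cO(-1-j,\,1-r)\bigr).
\]
The $j$th summand has dimension $\binom{j}{c-1}\binom{r-2}{e-1}$.
\end{proposition}

\begin{proof}
Write $L=\cO(-1)$, and use the same name for its pullbacks.

We first replace $Y$ by a blow-up. Let $B$ be the blow-up of $\bbA^e$ at the origin,
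and form the derived fibre products
\[
X=Y\times_{\bbA^e}B,\qquad Z=Y\times_{\bbA^e}\{0\}.
\]
Then $X$ is the derived blow-up of $Y$ along $Z$. By \cite[Theorem C]{Kha},
$\Perf(X)$ has a semiorthogonal decomposition into $\Perf(Y)$ and $e-1$ copies of
$\Perf(Z)$. The functors defining it commute with flat base change along
$\bbV(L)\to Y$. Hence
\[
NK(X;L)\simeq NK(Y;L)\oplus NK(Z;L)^{\oplus(e-1)}.
\]
The classical scheme underlying $Z$ is $\bbP^{c-1}_k$, which is regular. The groups
$K_i$ with $i\leq1$ of a connective ring depend only on its $\pi_0$. So the sheaf
$NK(-;L)$ on $Z$ has $2$-connective stalks, and $NK(Z;L)$ is $(3-c)$-connective by
\eqref{eq:descent}. As $1-m=3-e-c<3-c$, we conclude that
\[
NK_{1-m}(Y;L)\cong NK_{1-m}(X;L).
\]

Next we describe $X$. The smooth variety $\bbP^{c-1}\times B$ is the total space of a
line bundle over $E=\bbP^{c-1}\times\bbP^{e-1}$. We identify $E$ with the zero section,
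so that $\cO(-E)|_E=\cO(0,1)$. Let $H\subset E$ be the divisor $\sum t_if_i=0$, of
bidegree $(1,r)$, and let $\widetilde H$ be its preimage in the total space. The
pullback of $\sum t_if_i$ to $\bbP^{c-1}\times B$ is not a zero divisor. So $X$ is a
classical scheme of dimension $m$, namely the divisor
\[
X=rE+\widetilde H .
\]
At a singular point $(t,x)$ of $H$ we would have $f_i(x)=0$ for all $i$ and
$\sum t_i\,df_i(x)=0$. The Jacobian hypothesis excludes this. Thus $E$, $\widetilde H$
and their scheme-theoretic intersection $H$ are all smooth.

It follows that every affine open of $X_{\mathrm{red}}=E\cup\widetilde H$ fits into a
Milnor square whose other three corners are regular. The Mayer--Vietoris sequence shows
that its groups $NK_i$ vanish for $i\leq0$. These groups are nil-invariant on affine
schemes (see \cite[Chapters II and III]{Kbook} for both facts). So the sheaf $NK(-;L)$
on $X$ is $1$-connective. Writing $\mathcal{NK}_1$ for its first homotopy sheaf,
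\eqref{eq:descent} gives
\[
NK_{1-m}(X;L)\cong H^m(X;\mathcal{NK}_1).
\]

Finally we detect this group using units. Let $\cI\subset\cO_X$ be the nilradical and
let $\cI_E\subset\cO_X$ be the ideal of $E$. The determinant gives a surjection of
sheaves
\[
\mathcal{NK}_1\longrightarrow(\Sym L)^\times/\cO_X^\times
\cong1+\cI\cdot\Sym^{\geq1}L .
\]
Since $\cI\subset\cI_E$, the rule $1+u\mapsto u$ is a surjective homomorphism from the
target onto $\bigoplus_{j\geq1}(\cI/\cI_E\cI)\otimes L^{j}$. Now
$\cI=\cO(-E-\widetilde H)/\cO(-rE-\widetilde H)$ and $r\geq2$, so
\[
\cI/\cI_E\cI\cong\cO(-E-\widetilde H)|_E\cong\cO(-1,\,1-r).
\]
As $X$ has dimension $m$, the functor $H^m(X;-)$ is right exact and commutes with sums.
This gives the surjection. The dimension formula follows from the K\"unneth theorem,
since $H^n(\bbP^n;\cO(-a))$ has dimension $\binom{a-1}{n}$ for $a\geq1$.
\end{proof}

\section{The main theorems}

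We can now prove Theorems~A, B and~C. We recall each statement in abbreviated form.

\begin{mainthm}{A}
If $A=Q/(f_1,\dots,f_c)$, then
$K(A\per)\simeq K(A[\beta])\oplus\Sigma K(A)\oplus NK(Y;\cO(-1))$.
\end{mainthm}

\begin{proof}
For $c\geq1$, combine Lemma~\ref{lem:bhs} with Proposition~\ref{prop:compare}. For
$c=0$, the scheme $Y$ is empty, and the Nil term of Lemma~\ref{lem:bhs} vanishes by
Lemma~\ref{lem:sing}.
\end{proof}

\begin{mainthm}{B}
If $A$ is lci of dimension $d$ and codimension $\leq c$, then $K_{-i}(A\per)=0$ for
$i>\max(d,\,d+2c-3)$.
\end{mainthm}

\begin{proof}
Put $n=\max(0,2c-3)$ and $F(X)=K(\Perf(X)\otimes\Perf(\bbS\per))$. This is a localizing
invariant of $\Perf(X)$ that preserves filtered colimits. So it is a Zariski sheaf with
stalks $F(\cO_{X,x})$. We must show that $F(A)$ is $(-n-d)$-connective. By
Lemma~\ref{lem:stalks}, we may assume that $A$ is local, with maximal ideal $\fm$.

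Suppose first that $A$ is the quotient of a regular local ring $Q$ by a regular
sequence of length $c'\leq c$. The first two summands in Theorem~A are
$(-d)$-connective, by Theorem~\ref{thm:kst} and \cite[Theorem 9.53]{BGT}. The third
vanishes if $c'=0$. Otherwise $Y$ is a divisor in $\bbP^{c'-1}_Q$ and $\dim Q=d+c'$, so
$\dim Y\leq d+2c'-2$. The third summand is then $(3-d-2c')$-connective by
Corollary~\ref{cor:nkbound}. This proves the claim for such $A$.

In general we induct on $d$. The previous paragraph applies to the completion
$\widehat A$ and to all of its local rings. In particular it covers the case $d=0$.
For $d>0$, let $U$ and $\widehat U$ be the punctured spectra of $A$ and $\widehat A$.
Completion is an equivalence on perfect complexes supported at $\fm$ \cite{TT}, so
there is a cofibre sequence
\[
\Sigma^{-1}F(\widehat U)\to F(A)\to F(\widehat A)\oplus F(U).
\]
Both punctured spectra have dimension $d-1$. By Lemma~\ref{lem:stalks}, $F(\widehat U)$
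and $F(U)$ are $(1-n-d)$-connective, where for $U$ we use the inductive hypothesis.
Hence $F(A)$ is $(-n-d)$-connective.
\end{proof}

\begin{mainthm}{C}
If $A$ is the cone on a smooth, possibly empty, intersection of $c$ forms of degree
$r>e$ in $e=d+c$ variables, then $K_{3-d-2c}(A\per)$ surjects onto an infinite
dimensional $k$-vector space.
\end{mainthm}

\begin{proof}
The Jacobian hypothesis implies that the common zero locus of the $f_i$ has codimension
$c$, so they form a regular sequence. By Theorem~A, the group in question has
$NK_{1-m}(Y;\cO(-1))$ as a summand, where $m=e+c-2=d+2c-2$. Since $r>e$, the summands
in Proposition~\ref{prop:lowest} are nonzero for all $j\geq\max(1,c-1)$.
\end{proof}

\section{Other even periodic rings}\label{sec:examples}

We begin with the unbounded example. It comes from placing the singularities of
Theorem~C, for all $c$ at once, on a single surface.

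\begin{proof}[Proof of Theorem~D(1)]
For each $c\geq1$, choose a ring $A_c$ as in Theorem~C with $k=\bbC$ and $d=2$. It is
the homogeneous coordinate ring of a smooth complete intersection curve, and hence a
domain. Let $\fm_c$ be the ideal of its vertex. In the infinite tensor product
$\bigotimes_cA_c$ over $\bbC$, invert every element that lies in none of the ideals
generated by the $\fm_c$, and call the result $A$.

By a theorem of Hochster \cite[Proposition 1]{Hoc}, $A$ is a noetherian domain whose
maximal ideals are the $\fm_cA$. Its local ring at $\fm_cA$ is the local ring at the
vertex of $k_c\otimes_{\bbC}A_c$, for some field extension $k_c$ of $\bbC$. These local
rings are two-dimensional complete intersections with isolated singularities. So $A$
is normal of dimension $2$.

Write $\cN(X)=\cN(\Perf(X);\Sigma^2)$, and $\cN(X\text{ on }x)$ for the version with
support at a closed point $x$. Suppose that the punctured spectrum of $\cO_{X,x}$ is
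regular. By Lemmas~\ref{lem:exact} and~\ref{lem:sing}, the composite
\[
\cN(\cO_{X,x}\text{ on }x)\simeq\cN(X\text{ on }x)\to\cN(X)\to\cN(\cO_{X,x})
\]
is an equivalence. So $\cN(\cO_{X,x})$ is a retract of $\cN(X)$. If all of
$X\setminus\{x\}$ is regular, the same lemmas show that the last map is an equivalence.

Applying these two statements to $A$ and to $k_c\otimes A_c$ respectively, we see that
$\cN(k_c\otimes A_c)$ is a retract of $\cN(A)$. By Propositions~\ref{prop:compare}
and~\ref{prop:lowest}, its homotopy group in degree $1-2c$ is nonzero. Finally,
$\cN(A)$ is a summand of $K(A\per)$ by Lemma~\ref{lem:bhs}.
\end{proof}

To lift classes from $\bbQ\per$ to $KU$, we clear denominators by rescaling the
variables. This is a version of the argument used by Vorst \cite{Vor} to localize Nil
groups.

\begin{proof}[Proof of Theorem~D(2)]
Let $\bbS[x]/x^r$ be the suspension spectrum of the commutative pointed monoid
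$\{0,1,x,\dots,x^{r-1}\}$, with base point $0$ and $x^r=0$. Put $r=c+1$ and
$\Lambda=(\bbS[x]/x^r)^{\otimes c}$, so that $R=KU\otimes\Lambda$. This is an
$\bbE_\infty$-ring with
$\pi_*R=\bbZ[x_1,\dots,x_c]/(x_1^r,\dots,x_c^r)\per$, which gives all the assertions
except the last.

Work in nonnegatively graded spectra. There $\bbS[x]$ is the free $\bbE_1$-algebra on
a sphere in weight $1$, and $\bbS[x]/x^r$ is its truncation to weights less than $r$.
Truncation is functorial on algebras, because the objects concentrated in weights
$\geq r$ form a tensor ideal. So the degree $n$ map of the generating sphere induces a
graded $\bbE_1$-endomorphism of $\bbS[x]/x^r$. Its $c$th tensor power $\sigma_n$ acts
on the weight $w$ part of $\Lambda$ by $n^w$. Define
\[
\Lambda_\infty=\colim\bigl(\Lambda\xrightarrow{\sigma_2}\Lambda
\xrightarrow{\sigma_3}\Lambda\xrightarrow{\sigma_4}\cdots\bigr).
\]
The map $\Lambda\to\Lambda_\infty$ is a rational equivalence, and the fibre of the
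augmentation $\Lambda_\infty\to\bbS$ is rational.

For an augmented $\bbE_1$-ring $\Gamma$, let $\widetilde K(\Gamma)$ be the fibre of
$K(KU\otimes\Gamma)\to K(KU)$. The kernel of rationalization on
$\Perf(KU\otimes\Lambda_\infty)$ is generated by the modules
$KU\otimes\Lambda_\infty\otimes\bbS/n$. As
$\Lambda_\infty\otimes\bbS/n\simeq\bbS/n$, the augmentation carries this kernel
equivalently onto the corresponding kernel for $KU$. We compare the two localization
sequences, using $KU\otimes\bbQ\simeq\bbQ\per$, and obtain a cofibre sequence
\[
\widetilde K(\Lambda_\infty)\to K(A\per)\to K(\bbQ\per),
\qquad A=\bbQ[x_1,\dots,x_c]/(x_1^r,\dots,x_c^r).
\]
The second map has a section, and its target is connective by Theorem~B. Since
$3-2c<0$, we get $\widetilde K_{3-2c}(\Lambda_\infty)\cong K_{3-2c}(A\per)$, which has
infinite rank by Theorem~C.

As $K$-theory preserves filtered colimits, this group is a sequential colimit of copies
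of $\widetilde K_{3-2c}(\Lambda)$. A sequential colimit of groups of bounded rank has
finite rank. So the summand $\widetilde K_{3-2c}(\Lambda)$ of $K_{3-2c}(R)$ has
infinite rank.
\end{proof}

In characteristic $0$, the rings $A\per$ are local models for all the even periodic
rings in the following statement.

\begin{corollary}\label{cor:rational}
Let $k$ be a field of characteristic $0$ and let $R$ be an even periodic
$\bbE_\infty$-$k$-algebra. Suppose that $\pi_0R$ is of finite type over $k$, has
dimension $d$, and is lci of codimension $\leq c$. Then $K_{-i}(R)=0$ for
$i>\max(d,\,d+2c-3)$.
\end{corollary}

\begin{proof}
The spectra $K(R[g^{-1}])$, for $g\in\pi_0R$, define a Zariski sheaf on $\Spec\pi_0R$
with stalks $K(R_\fp)$. By Lemma~\ref{lem:stalks} and Theorem~B, it is enough to show
that $R_\fp\simeq(\pi_0R_\fp)\per$.

Write $\pi_0R_\fp=Q/(g_1,\dots,g_s)$, where $Q$ is a local ring of a polynomial algebra
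over $k$. Since $\pi_0R_\fp$ is a complete intersection, we can take the $g_i$ to be a
regular sequence. In characteristic $0$, polynomial algebras on even classes are free
$\bbE_\infty$-algebras. So there is a map $Q\per\to R_\fp$ that lifts the quotient map
and sends $\beta$ to a unit. Choosing nullhomotopies of the $g_i$ extends it over
\[
Q\per\otimes_{k[z_1,\dots,z_s]}k\simeq(\pi_0R_\fp)\per,\qquad z_i\mapsto g_i .
\]
The extension is an isomorphism on homotopy groups.
\end{proof}

Two hypotheses entered the proof of Theorem~B in an essential way. The complete
intersection condition gave periodicity of the singularity category. The algebraic form
of $A\per$ let us describe the $\beta$-nilpotent modules as a Nil category. We do not
know whether either hypothesis can be removed.

\begin{question}
Is $K(A\per)$ bounded below for every commutative algebra $A$ of finite type over a
field?
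\end{question}

\begin{question}
Does the bound of Theorem~B hold for every even periodic $\bbE_\infty$-ring whose
$\pi_0$ is lci? For example, what is the lowest nonzero $K$-group of $KU[G]$, when $G$
is a finite abelian group?
\end{question}

\end{document}
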